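# Dimension-free almost splitting for the spectral gap in infinite and negative effective dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weighted manifold with $\mathrm{Ric}_N\ge1$ and minimal spectral gap splits off a Gaussian line if $N=\infty$ (Cheng–Zhou), and is a hyperbolic warped product if $N<-1$ (Mai). We prove that both theorems are stable at the level of the metric. If the gap is within $\varepsilon$ of its minimum, the manifold is within $C(N)\sqrt\varepsilon$, in an $L^1$ version of Gromov's observable distance, of the model built over the nodal set of a first eigenfunction. The constant does not depend on the dimension. For $N=\infty$ the exponent is optimal, and the analogous statement for the box distance is false.

## 1. Introduction

Let $(M,g,m)$ be a complete connected Riemannian manifold without boundary, of dimension $n\ge2$, with a smooth probability measure $m=e^{-\psi}\mathrm{vol}_g$. For $N\in(-\infty,-1)\cup\{\infty\}$ put
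$$L=\Delta-\langle\nabla\psi,\nabla\cdot\rangle,\qquad \mathrm{Ric}_N=\mathrm{Ric}+\mathrm{Hess}\,\psi-\frac{d\psi\otimes d\psi}{N-n},$$
$$\kappa=\frac1{1-N}\in[0,\tfrac12),\qquad \lambda_*=1-\kappa .$$
Let $\lambda_1$ be the bottom of the spectrum of $-L$ on functions of mean zero. If $\mathrm{Ric}_N\ge1$, then $\lambda_1\ge\lambda_*$. This is due to Bakry–Émery for $N=\infty$, and to Kolesnikov–Milman and Ohta for $N<0$; see [Ma]. Define
$$c(t)=\cosh(\sqrt\kappa\,t),\qquad s(t)=\frac{\sinh(\sqrt\kappa\,t)}{\sqrt\kappa},\qquad \tau=\frac sc .$$
Let $\gamma=p\,dt$ be the probability measure with $p'=-\tau p$. For $\kappa=0$ we have $s(t)=t$ and $\gamma$ is the standard Gaussian. Otherwise $p$ is proportional to $c^{N-1}$.

For a metric probability space $(Y,d_Y,\nu)$, let $\mathbb R\times_\kappa Y$ be $\mathbb R\times Y$ with the measure $\gamma\otimes\nu$ and the following distance $d$. For $\kappa=0$ it is the $\ell^2$ product distance. For $\kappa>0$ it is given by
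$$c(d)=c(t)c(t')\,c(d_Y(y,y'))-\kappa s(t)s(t').$$
If $Y$ is a complete manifold, this is the distance of $dt^2+c(t)^2g_Y$.

### Previous results

If $\lambda_*$ is an eigenvalue, then $M=\mathbb R\times_\kappa Y$. For $N=\infty$ this is due to Cheng–Zhou [CZ], and was extended to $\mathrm{RCD}(1,\infty)$ spaces in [GKKO]. For $N<-1$ it is due to Mai [Ma].

For finite positive $N$, an almost minimal gap forces closeness to a spherical suspension (Cheeger–Colding [CC], Ketterer [Ke]). Those proofs use volume doubling or Gromov precompactness, which are unavailable here. In our range the best known stability results are of two kinds.

* On Euclidean space, with $N=\infty$, the measure is close to a product measure. This is due to De Philippis–Figalli [DF], and with rate $\sqrt\varepsilon$ to Courtade–Fathi [CF].
* On curved spaces, the distribution of an eigenfunction is close to that of the model. See Bertrand–Fathi [BF], Fathi–Gentil–Serres [FGS] and Fathi–Violo [FV]. The last two also treat $N<-1$.

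Results of the second kind do not describe distances transverse to the eigenfunction. Bertrand and Fathi [BF, §1] explicitly leave open the problem of "an approximate splitting at the level of the metric". We solve it for weighted manifolds, also in negative effective dimension.

### New results

For complete separable metric probability spaces define
$$\mathcal D(X,X')=\inf_\pi\ \mathrm{dist}^{L^1(\pi)}_{\rm Hausdorff}\big(\mathrm{Lip}_1(X),\mathrm{Lip}_1(X')\big),$$
where $\pi$ ranges over couplings of the two measures. Thus a single coupling must match *every* 1-Lipschitz function on either space with one on the other. Gluing couplings gives the triangle inequality. Replacing $L^1$ by the Ky Fan metric gives Gromov's observable distance $d_{\rm conc}$, a metric on isomorphism classes [Sh]. Markov's inequality gives $d_{\rm conc}\le\sqrt{\mathcal D}$.

**Theorem 1.** *There are $\varepsilon_0,C>0$, depending only on $N$, with the following property. Suppose $\mathrm{Ric}_N\ge1$ and $\lambda_1\le\lambda_*+\varepsilon$, where $0<\varepsilon\le\varepsilon_0$. Then $\lambda_1$ is an eigenvalue. For a corresponding eigenfunction $u$, let $Y$ be the closure of $\Sigma=\{u=0,\ \nabla u\neq0\}$. Give $Y$ the distance of $M$ and the probability measure $\nu$ proportional to $|\nabla u|e^{-\psi}\mathcal H^{n-1}|_\Sigma$. Then*
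$$\mathcal D(M,\ \mathbb R\times_\kappa Y)\le C\sqrt\varepsilon .$$

Conversely, if $\mathrm{Ric}_N\ge 1$ on $M_i$ and $\mathcal D(M_i,\mathbb R\times_\kappa Y_i)\to0$, then $\lambda_1(M_i)\to\lambda_*$. Indeed, there are 1-Lipschitz $f_i$ whose laws tend to $\gamma$, and one tests the Rayleigh quotient on smooth truncations of $s(f_i)$. So almost splitting characterizes an almost minimal gap.

For $N=\infty$ the spectrum is discrete, and we can split off several factors.

**Theorem 2.** *If $\mathrm{Ric}_\infty\ge1$ and $\lambda_k\le1+\varepsilon$ with $0<\varepsilon\le\varepsilon_0(k)$, then for some $Y$*
$$\mathcal D\big(M,\ (\mathbb R^k,\gamma^{\otimes k})\times Y\big)\le C(k)\,\varepsilon^{1/(2k+7)} .$$

Recall that $X_n$ and $X_n'$ have box (equivalently, Gromov–Prokhorov) distance tending to $0$ if there are couplings, and sets of probability tending to $1$, on which the two distance functions differ uniformly by $o(1)$.

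**Theorem 3.** *Let $N=\infty$.*

*(a) No estimate $\inf_Y\mathcal D(M,\mathbb R\times_0Y)\le C\varepsilon^a$ holds with $a>1/2$, even for weights on the Euclidean plane.*

*(b) There are manifolds $M_n$ with $\mathrm{Ric}_\infty\ge1$ and $\lambda_1\to1$ whose box distance to $\mathbb R\times_0Y_n$ does not tend to $0$ for any choice of $Y_n$.*

Near equality in the Bakry–Ledoux isoperimetric inequality [MO], or in the observable diameter bound [BF], forces $\lambda_1$ to be close to $1$. Theorem 1 therefore gives metric almost rigidity for these inequalities too.

We do not treat nonsmooth spaces, and we claim no curvature bound for $Y$. The exponent in Theorem 2 is not claimed to be sharp.

### Method

We add one model dimension to $M$. On the enlarged space, $u$ generates an approximate rotation, which carries $\{0\}\times M$ to $\mathbb R\times\Sigma$. We show that it nearly preserves $L^1$ transport costs, and conclude by duality. The rotation is inspired by the Maurey–Pisier proof of Gaussian concentration. Integrating a small Hessian along geodesics is the idea of [CC]; Klartag's needle decomposition [Kl] replaces their segment inequality.

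Throughout, $\delta=\sqrt\varepsilon$, and $|\cdot|$ on 2-tensors is the operator norm. Constants $C$ depend only on $N$, and on $k$ in Section 3.

## 2. Tools

### Bochner's formula

For smooth $u$ put $T_0=\mathrm{Hess}\,u-\frac{Lu}Ng$. Bochner's formula can be written as
$$\tfrac12L|\nabla u|^2-\langle\nabla u,\nabla Lu\rangle=\mathrm{Ric}_N(\nabla u)+\frac{(Lu)^2}N+|T_0|_{HS}^2-\frac{(\mathrm{tr}\,T_0)^2}{n-N}.$$
Let $a_i$ be the eigenvalues of $T_0$, in any order. For $N<0$, Cauchy–Schwarz gives
$$\Big(\sum a_i\Big)^2\le(n-N)(\kappa a_1^2+a_2^2+\dots+a_n^2).$$
So the last two terms sum to at least $\lambda_*|T_0|^2$. This also holds for $N=\infty$.

Let $u$ have bounded spectral support; it is then smooth. Multiply by $\chi^2$, where $\chi\uparrow1$ are cutoffs with $\|\nabla\chi\|_\infty\to0$, and integrate. The error $2\int\chi|\nabla\chi||\mathrm{Hess}\,u||\nabla u|\,dm$ is absorbed by Young's inequality, and we get
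$$\lambda_*\|T_0\|_2^2\le\lambda_*^{-1}\|Lu\|_2^2-\|\nabla u\|_2^2.\tag{1}$$
In particular $\lambda_1\ge\lambda_*>1/2$. By the Gromov–Milman concentration theorem [Le, Ch. 3],
$$\int e^{|f|/C}dm\le C\quad\text{for all 1-Lipschitz $f$ of mean zero.}\tag{2}$$

### Transport

For $\rho$ of mean zero and finite first moment, put
$$\|\rho\|_*=\sup_{\varphi\in\mathrm{Lip}_1}\int\varphi\rho\,dm .$$
On a unit speed segment $\sigma:[0,\ell]\to X$ write $d_x=\min(x,\ell-x)$.

**Lemma 4.** *Let $(X,m)$ be a complete weighted manifold with $\mathrm{Ric}_{N'}\ge1/2$, where $N'<0$ or $N'=\infty$. Let $\rho$ be bounded and integrable, of mean zero and finite first moment. Then a maximizer $\varphi$ for $\|\rho\|_*$ exists, and there is a measure $\Pi$ on geodesic segments such that:*

* *$\sigma(0)$ and $\sigma(\ell)$ have distributions $\rho_+m$ and $\rho_-m$;*
* *along each segment, $\nabla\varphi\equiv\sigma'$ or $\nabla\varphi\equiv-\sigma'$;*
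* *for every Borel $Q\ge0$, with a universal constant $C$,*
$$\iint_0^\ell(1+d_x)^8Q(\sigma(x))\,dx\,d\Pi\le C\|\rho\|_\infty\int Q\,dm.\tag{3}$$

*Proof.* We use [Kl, Theorems 1.2 and 1.5]. They give a maximizer $\varphi$ and, outside a set where $\rho=0$, a disintegration of $m$ along geodesics with unit tangent $\nabla\varphi$. On almost every one, $\rho$ has mean zero, and the conditional measure has a smooth density $h=e^{-V}$ with
$$V''\ge\tfrac12+\frac{V'^2}{N'-1}\ge\tfrac14-V'^2 .$$
On each geodesic take the normalized product coupling of $\rho_+h$ and $\rho_-h$, and join the coupled points. This defines $\Pi$.

Fix a point $x$ of such a geodesic, oriented so that $V'(x)\ge0$. ODE comparison gives $V'(x+r)\ge\frac12\tanh(r/2)$ for $r\geq0$. Hence $h(x+r)\le2e^{-r/2}h(x)$. Every segment through $x$ has an endpoint $x+r$ with $r\ge d_x$. So the total weight at $x$ on the left of (3) is at most
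$$\int_0^\infty(1+r)^8(|\rho|h)(x+r)\,dr\le C\|\rho\|_\infty h(x).$$
Integrating proves (3). ∎

For smooth integrable $f$ on $M$, apply the lemma to $\rho=\mathrm{sign}(f-\int f)$ minus its mean. This gives the known inequality
$$\Big\|f-\int f\,dm\Big\|_1\le C\|\nabla f\|_1.\tag{4}$$

For a smooth integrable vector field $Z$, put $z(x)=\langle Z,\sigma'(x)\rangle$. Then
$$\Big|\int\langle Z,\nabla\varphi\rangle\rho\,dm\Big|\le\int|z(\ell)-z(0)|\,d\Pi,\qquad z'=\tfrac12(\mathcal L_Zg)(\sigma',\sigma').\tag{5}$$

We use two further elementary facts.

**Differentiation.** Suppose $\rho_\theta m$ is obtained by moving a fixed signed measure along a vector field $Z$, with uniformly integrable speeds. Then $\Psi(\theta)=\|\rho_\theta\|_*$ is Lipschitz. For almost every $\theta$, and any maximizer $\varphi$ at that $\theta$,
$$\Psi'(\theta)=\int\langle Z,\nabla\varphi\rangle\rho_\theta\,dm.\tag{6}$$
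Indeed, $\Psi(\theta')-\int\varphi\rho_{\theta'}dm$ is minimal at $\theta'=\theta$, and $\varphi$ is differentiable almost everywhere.

**Duality.** Let $\mathcal A,\mathcal B\subset L^1(\mu)$ be convex and invariant under adding constants. Suppose that $\sup_{\mathcal A}\int f\rho\,d\mu$ and $\sup_{\mathcal B}\int f\rho\,d\mu$ differ by at most $\eta$ whenever $|\rho|\le1$ and $\int\rho\,d\mu=0$. Then, by Hahn–Banach, the Hausdorff distance between $\mathcal A$ and $\mathcal B$ is at most $\eta$.

## 3. Proof of Theorem 2

This proof shows the rotation in its simplest form. Choose eigenfunctions $u=(u_1,\dots,u_k)$ whose gradients are orthonormal in $L^2$. By (1) and (4),
$$\|\mathrm{Hess}\,u_i\|_2+\|\langle\nabla u_i,\nabla u_j\rangle-\delta_{ij}\|_1\le C\delta .$$
Let $\hat M=\mathbb R^k\times M$, with the product metric $\hat g$ and $\hat m=\gamma^{\otimes k}\otimes m$. It satisfies $\mathrm{Ric}_\infty\ge1$. The fields
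$$Z_i=\lambda_iu_i\,\partial_{t_i}-t_i\nabla u_i$$
are integrable and divergence free for $\hat m$, and $\|\mathcal L_{Z_i}\hat g\|_1\le C\delta$. Almost every trajectory has finite length in finite time. So their flows are defined almost everywhere and preserve $\hat m$.

Let $S$ be the composition of the $k$ flows, each run for time $\pi/2$. By (3), (5) and (6), transporting $\rho$ by $S$ changes $\|\rho\|_*$ by at most $C\delta\|\rho\|_\infty$. By duality, $\mathrm{Lip}_1(\hat M)$ and $\mathrm{Lip}_1(\hat M)\circ S$ are $C\delta$-close in $L^1(\hat m)$.

Along $Z_i$ we have $\dot t_i=\lambda_iu_i$ and $\dot u_j=-t_i\langle\nabla u_i,\nabla u_j\rangle$. Up to an $L^1$ error $C\delta$, this is the equation of a rotation of the $(t_i,u_i)$-plane. Duhamel's formula gives $\|u\circ S+t\|_1\le C\delta$.

Put $w=\delta^{1/(k+3)}$, $A=\{|t|\le w\}$ and $A'=\{|u\circ S|\le w\}$. Then $\hat m(A)\ge w^k/C$ and
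$$\hat m(A\triangle A')\le\hat m\big(\big||t|-w\big|\le w^2\big)+C\delta w^{-2}\le Cw^{k+1}.$$
Give subsets the restricted distance and the normalized measure. Then $\mathcal D(M,A)\le w$. Up to null sets, $S(A')=\mathbb R^k\times Y$ with $Y=\{|u|\le w\}\subset M$.

Couple $A$ and $A'$ diagonally except for mass $Cw$, and apply $S$ to the second point. Extend 1-Lipschitz functions to $\hat M$, centre them and match them as above. The diagonal part costs at most $C\delta w^{-k}$. The rest has marginal densities at most $Cw^{-k}$, so by (2) it costs at most $Cw\log(1/w)$. Hence
$$\mathcal D(M,\mathbb R^k\times Y)\le Cw\log(1/w)\le C\varepsilon^{1/(2k+7)}.\qquad∎$$

## 4. Coordinates adapted to the eigenfunction

We now assume the hypotheses of Theorem 1, with $\varepsilon_0$ small. Normalize $u$ by $\int(|\nabla u|^2-\kappa u^2)\,dm=1$, and put
$$T=\mathrm{Hess}\,u-\kappa ug,\qquad H=|T|,\qquad q=|\nabla u|-\sqrt{1+\kappa u^2}.$$
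Where $\nabla u\ne0$, with $e=\nabla u/|\nabla u|$, we have $\nabla q=Te-\kappa uq(1+\kappa u^2)^{-1/2}e$. On $\{\nabla u=0\}$, $\nabla q$ vanishes almost everywhere. Therefore
$$|\nabla q|\le H+\sqrt\kappa\,|q|.\tag{7}$$

**Lemma 5.** *$\lambda_1$ is an eigenvalue. Its normalized eigenfunctions satisfy $\|u\|_{H^1}\le C$ and $\|H\|_2+\|q\|_2\le C\delta$.*

*Proof.* First let $u$ be any normalized function with spectral support in $[\lambda_1,\lambda_1+\varepsilon]$. Since $\lambda_*>\kappa$, we have $\|u\|_{H^1}\le C$. Since $T-T_0=N^{-1}(Lu+\lambda_*u)g$, (1) gives $\|H\|_2\le C\delta$.

The function $W=|\nabla u|^2-\kappa u^2$ has gradient $2T\nabla u$. So $\|W-1\|_1\le C\delta$ by (4). As $|q|\le|W-1|$, the Poincaré inequality and (7) give
$$\|q\|_2\le C\delta+\sqrt{\kappa/\lambda_*}\,\|q\|_2 .$$
Hence $\|q\|_2\le C\delta$.

Suppose $\lambda_1$ is not an eigenvalue. Then normalized $u_j$ with spectral support in $[\lambda_1,\lambda_1+1/j]$ tend weakly to $0$. By elliptic regularity they tend to $0$ in $H^1_{\rm loc}$. This gives $\liminf\|W_j-1\|_1\ge1$, a contradiction. ∎

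Fix such an eigenfunction. Put $b=s^{-1}(u)$ and $\beta=|\nabla b|-1$, so that $q=c(b)\beta$. Let $\mu=\gamma\otimes\nu$.

**Proposition 6.** *There is a Borel function $R:\Sigma\to[0,\infty]$ with the following properties. Put*
$$G=\{(r,y):|r|<R(y)\},\qquad G'=\{(r,y):|r|+1<R(y)\}.$$
*There is an injective map $\Phi:G\to M$ such that:*

1. *$\Phi(0,y)=y$, $b\circ\Phi=r$, $\partial_r\Phi=\nabla b/|\nabla b|^2$ and $|\beta\circ\Phi|\le1/2$;*
2. *$m|_{\Phi(G)}=\Phi_*(J\mu)$, where $C^{-1}\le J\le C$ and $\|J-1\|_{L^2(G,\mu)}\le C\delta$;*
3. *$1-\mu(G')$ and $1-m(\Phi(G'))$ are at most $C\delta^{1+\alpha}$, where $\alpha=\alpha(N)>0$.*

*Moreover, $\int|f|^jd\nu\le C(N,j)$ for every $j\ge1$ and every 1-Lipschitz $f$ on $M$ with $\int f\,dm=0$.*

*Proof.* **Step 1: flux.** Let $\nu_0=p(0)^{-1}|\nabla u|e^{-\psi}\mathcal H^{n-1}|_\Sigma$. For locally Lipschitz $f\in H^1$, the divergence theorem gives
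$$p(0)\int f\,d\nu_0=\int_{\{u>0\}}\big(\lambda_1uf-\langle\nabla u,\nabla f\rangle\big)\,dm.\tag{8}$$
To justify this at critical points, first take $f$ compactly supported and multiply it by a cutoff of $|\nabla u|/\eta$. The extra integrand is bounded by $C|f||\mathrm{Hess}\,u|\mathbf 1_{\{\eta\le|\nabla u|\le2\eta\}}$, so it disappears as $\eta\to0$. Also $u=-Lu/\lambda_1=0$ almost everywhere on $\{\nabla u=0\}$. Spatial cutoffs then give the general case.

Taking $f=1$ gives $2p(0)\nu_0(\Sigma)=\lambda_1\|u\|_1\le C$. Applying (8) to $|f|^j$ and using (2) gives the moment bounds, for $\nu_0$.

Put $E=H+|q|$. Apply (8) to $\chi(q)(1-|u|)_+$, where the cutoff $\chi$ is $0$ on $[-\frac18,\frac18]$ and $1$ outside $(-\frac14,\frac14)$. On its support $1+|\nabla u|\le C|q|$, so by (7) the integrand is at most $CE^2$. Therefore
$$\nu_0(|\beta|\ge\tfrac14)\le C\delta^2.\tag{9}$$

**Step 2: the flow.** Let $\Phi(\cdot,y)$ be the integral curve of $\nabla b/|\nabla b|^2$ starting at $y\in\Sigma$. Where defined, $\Phi$ is an injective local diffeomorphism with $b\circ\Phi=r$. Define $\Lambda$ by
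$$\Phi^*m=e^\Lambda|\nabla b|^{-2}\,\gamma\otimes\nu_0 ,$$
so that $\Lambda(0,y)=0$. In these coordinates $\nabla u=c(r)|\nabla b|^2\partial_r$. With $I=e^\Lambda pc$, the eigenvalue equation reads
$$\partial_rI\,dr\,d\nu_0=-\lambda_1u\,dm.\tag{10}$$
Since $(pc)'=-\lambda_*sp$, this gives $\partial_r\Lambda=\tau(r)\big(\lambda_*-\lambda_1|\nabla b|^{-2}\big)$.

Set $R(y)=0$ if $|\beta(y)|\ge1/4$. Otherwise let $(-R(y),R(y))$ be the largest symmetric interval on which the curve exists with $|\beta|<1/2$ and $|\Lambda|<1$. There the speed is at most $2$ and $|\nabla b|\geq 1/2$. So if $0<R(y)<\infty$, the curve extends past both ends, and $|\beta|=1/2$ or $|\Lambda|=1$ at one of them. On $G$ we have, using (7),
$$|\partial_r\Lambda|\le C|\tau|(E+\varepsilon),\qquad|\partial_r\beta|\le CE .$$

Let $P(r)=\gamma([r,\infty))$. For $r\ge0$, monotonicity of $\tau$ gives $P\le Cp$ and $\tau P\le p$. Let $f$ be bounded and locally Lipschitz with $f(0)=0$. The identity $\int_0^\infty f^2p=2\int_0^\infty ff'P$ and Cauchy–Schwarz give Hardy's inequality
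$$\int f^2d\gamma\le C\int\frac{f'^2}{(1+|\tau|)^2}\,d\gamma .$$
Apply it to $\Lambda$ and to $\beta-\beta(y)$, each held constant beyond $\pm R(y)$, and integrate in $y$. On $G$ the measures $\Phi^*m$ and $\gamma\otimes\nu_0$ are comparable, so the right sides total at most $C\delta^2$. If $0<R(y)<\infty$, one of the two functions has modulus at least $1/4$ on a half-line of measure $P(R(y))$. Together with (9), this gives
$$\int_G(\Lambda^2+\beta^2)\,d\gamma\,d\nu_0+\int_\Sigma P(R)\,d\nu_0\le C\delta^2.\tag{11}$$

**Step 3: the uncovered set.** Let $B=M\setminus\Phi(G)$. Integrate (10) on each side of $r=0$ and use $\lambda_1\|u\|_1=2p(0)\nu_0(\Sigma)$. With $I(\pm\infty,y)=0$, we get
$$\lambda_1\int_B|u|\,dm=\int\big(I(R,y)+I(-R,y)\big)\,d\nu_0\le C\int p(R)c(R)\,d\nu_0 .$$
Since $\kappa<1/2$, there is $a>2$ with $s\in L^a(\gamma)$. Then
$$p(R)c(R)=\lambda_*\int_R^\infty s\,d\gamma\le CP(R)^{1-1/a}.$$
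By (11) and Hölder's inequality, $\int_B|u|\,dm\le C\delta^{2-2/a}$.

Let $\bar u$ be $u$ truncated at $\pm1$. The weighted divergence of $\bar u\nabla u$ has integral $0$ over $M$. Its integral over $\Phi(G)$ is $\int[\bar uI]_{-R}^R\,d\nu_0\ge0$. So its integral over $B$ is nonpositive, which gives
$$\int_{B\cap\{|u|<1\}}|\nabla u|^2dm\le\lambda_1\int_B|u|\,dm .$$
Also $m(|\nabla u|\le\frac12)\le m(|q|\ge\frac12)\le C\delta^2$. These three bounds imply $m(B)\le C\delta^{2-2/a}$.

Comparing total masses with the help of (11) now gives $|\nu_0(\Sigma)-1|\le C\delta$. We may therefore replace $\nu_0$ by $\nu$, which proves property 2.

Finally, $p(r-1)/p(r)\le e^{|\tau(r)|}\in L^4(\gamma)$, so $P(R-1)\le CP(R)^{3/4}$. Thus $1-\mu(G')\le C\delta^{3/2}$. Together with the bounds on $m(B)$ and $J$, this gives property 3. ∎

## 5. Proof of Theorem 1

### The enlarged space

Let
$$\hat M=\mathbb R\times M,\qquad \hat g=dt^2+c(t)^2g,\qquad\hat m=c(t)p(t)\,dt\otimes m .$$
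This is a complete weighted manifold, with finite mass and finite first moment. It contains $M=\{0\}\times M$ and $\mathbb R\times_\kappa Y$ isometrically. For $f$ on $M$, the warped product formulas give
$$\widehat{\mathrm{Hess}}\,s(t)=\kappa s(t)\hat g,\qquad\widehat{\mathrm{Hess}}(cf)-\kappa cf\hat g=c\,(\mathrm{Hess}f-\kappa fg),\tag{12}$$
$$\widehat{\mathrm{Ric}}+n\kappa\hat g=\mathrm{Ric}+(n-1)\kappa g .$$
For finite $N$ we have $\mathrm{Ric}_N=\mathrm{Ric}+(n-N)f^{-1}\mathrm{Hess}f$ with $f=e^{\psi/(n-N)}$. The corresponding function for $\widehat{\mathrm{Ric}}_{N+1}$ is a constant multiple of $cf$. Hence
$$\widehat{\mathrm{Ric}}_{N+1}=\lambda_*\hat g+(\mathrm{Ric}_N-g)\ge\lambda_*\hat g .$$
For $N=\infty$ this is immediate. Since $N+1<0$ or $N=\infty$, Lemma 4 applies to $\hat M$.

With $\nabla u$ still denoting the $g$-gradient, define
$$Z=u\,\partial_t-\tau(t)\nabla u,\qquad v_\theta=s(t)\cos\theta-c(t)u\sin\theta\quad(0\le\theta\le\tfrac\pi2).$$
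Using $\tau'=c^{-2}$, one finds $\mathcal L_Z\hat g=-2scT$. Together with (12), this shows that along any unit speed geodesic of $\hat M$,
$$|z'|\le|\tau(t)|H,\qquad|v_\theta''-\kappa v_\theta|\le H.\tag{13}$$
At a fixed point, $\theta\mapsto v_\theta$ is a sinusoid of amplitude at least $|s(t)|\ge|t|$. So
$$\big|\{\theta:|v_\theta|\le h\}\big|\le Ch/|s(t)|.\tag{14}$$

Define
$$Q_\theta=H\min\big(1+|t|,\ |t|H^2/v_\theta^2\big),$$
where the minimum is $1+|t|$ if $v_\theta=0$. By (14) and the layer cake formula,
$$\int_0^{\pi/2}Q_\theta\,d\theta\le CH^2\sqrt{(1+|t|)/|t|}.$$
The singularity at $t=0$ is integrable, and $H$ does not depend on $t$. Therefore
$$\int_0^{\pi/2}\!\!\int Q_\theta\,d\hat m\,d\theta\le C\delta^2.\tag{15}$$

### The key estimate

A geodesic with both ends near $\{v_\theta=0\}$ can leave that hypersurface only to the extent that $H$ bends it. The next lemma uses this to replace $H$ by $Q_\theta$, which is quadratically small by (15). This gain produces the sharp exponent.

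**Lemma 7.** *Let $\sigma:[0,\ell]\to\hat M$ be a unit speed geodesic with $|v_\theta|\le2w$ at both ends. Then*
$$|z(\ell)-z(0)|\le Cw\big(1+|t(0)|+|t(\ell)|\big)+C\int_0^\ell(1+d_x)^8Q_\theta\,dx .$$

*Proof.* By (13) we may assume $t\not\equiv0$ on $\sigma$. The Dirichlet Green function of $-\partial_x^2+\kappa$ is
$$\Gamma(x,x')=\frac{s(x\wedge x')\,s(\ell-x\vee x')}{s(\ell)}.$$
The maximum principle and (13) give
$$|v_\theta(x)|\le2w+\int_0^\ell\Gamma(x,x')H(x')\,dx'.\tag{16}$$
For $a,a'\ge0$ we have $s(a+a')\ge e^{\sqrt\kappa a'}s(a)$ and $s(a)s(a')\le\min(a,a')\,s(a+a')$. Hence
$$\Gamma(x,x')\le d_xe^{-\sqrt\kappa|x-x'|}.$$
If $\kappa=0$, we also have $|x-x'|\,\Gamma(x,x')\le\Gamma(x,x)\Gamma(x',x')\le d_xd_{x'}$.

The function $f(x)=s(t(x))$ solves $f''=\kappa f$, by (12). Extend it to a solution on $\mathbb R$. It has at most one zero $x_0$; if there is none, choose $x_0$ arbitrarily. The explicit solutions show that
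$$|f'/f|\le\sqrt\kappa+|x-x_0|^{-1}.$$
Define
$$\Omega=\begin{cases}|f|+|f'|(1+d_x),&\kappa=0,\\ \min(1,\sqrt\kappa|f|+|f'|),&\kappa>0.\end{cases}$$
This weight satisfies

(a) $|\tau(t)|\le C\Omega$ and $\Omega\le(1+|t|)(1+d_x)$;

(b) $\Omega(x)\Gamma(x,x')\le3d_x\Omega(x')$;

(c) $\Omega/|t|\le C(1+d_x)(1+|x-x_0|^{-1})$.

Property (a) follows from $|\tau|\le\min(|s|,\kappa^{-1/2})$ and $|t'|\le1$. Property (b) follows from the bounds on $\Gamma$: for $\kappa=0$, $f'$ is constant and $\Omega$ is $2|f'|$-Lipschitz, while for $\kappa>0$, $\log\Omega$ is $\sqrt\kappa$-Lipschitz. Property (c) follows from the bound on $f'/f$, using $|f|\le2|t|$ for $|t|\le1$.

Set $\eta=\eta_0(1+d_x)^{-4}\sqrt{\Omega/|t|}$. By (c), we can fix $\eta_0=\eta_0(N)>0$ so that
$$\int_0^\ell(1+d_x)^2\eta\,dx\le\tfrac16 .$$
Let $A=\int_0^\ell\Omega H\,dx$. We split this integral into two parts.

By (a), $\Omega\le(1+|t(0)|+|t(\ell)|)(1+d_x)^2$. So (16) and (b) give
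$$\int_{\{H\le\eta|v_\theta|\}}\Omega H\le2w\int\Omega\eta+3A\int d_x\eta\le w\big(1+|t(0)|+|t(\ell)|\big)+\frac A2 .$$
Where $H>\eta|v_\theta|$, we have
$$\Omega=\eta_0^{-2}(1+d_x)^8|t|\eta^2\le C(1+d_x)^8|t|H^2/v_\theta^2 .$$
Combined with (a), this gives $\Omega H\le C(1+d_x)^8Q_\theta$ there.

Add the two parts and absorb $A/2$. The lemma follows, because $|z(\ell)-z(0)|\le CA$ by (13) and (a). ∎

### The rotation

**Proposition 8.** *If $|\rho|\le1$ on $G'$ and $\int_{G'}\rho\,d\mu=0$, then*
$$\Big|\sup_{f\in\mathrm{Lip}_1(M)}\int_{G'}(f\circ\Phi)\rho\,d\mu-\sup_{F\in\mathrm{Lip}_1(\mathbb R\times_\kappa Y)}\int_{G'}F\rho\,d\mu\Big|\le C\delta .$$

*Proof.* Consider the plane with metric $dt^2+c(t)^2dr^2$ and measure $\hat\gamma=c(t)p(t)p(r)\,dt\,dr$. Let $S_\theta$ be the flow of
$$s(r)\partial_t-\tau(t)c(r)\partial_r .$$
This is the field $Z$ for $M=\mathbb R$ and $u=s$, where $T=0$. So $S_\theta$ is an isometry. It preserves $\hat\gamma$ because $(pc)'=-\lambda_*sp$. In the coordinates $X=(s(t),c(t)s(r))$ it is the rotation $\dot X_1=X_2$, $\dot X_2=-X_1$. In particular $S_{\pi/2}(0,r)=(r,0)$.

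Put $w=\delta$. For $|t|\le w$ and $(r,y)\in G'$, write $(t_\theta,r_\theta)=S_\theta(t,r)$. The distance to the origin is preserved, so $|r_\theta|\le|r|+w<R(y)$. We can therefore define the trajectory
$$\theta\longmapsto(t_\theta,\Phi(r_\theta,y))\in\hat M .$$
Let $\rho_\theta\hat m$ be the image at time $\theta$ of the signed measure
$$\Big(\int_{-w}^wcp\,dt\Big)^{-1}\mathbf 1_{\{|t|\le w\}}\,\rho(r,y)\,\hat\gamma(dt\,dr)\,\nu(dy).$$
It has mean zero and total variation at most $1$. Invariance of $\hat\gamma$ and Proposition 6 give $|\rho_\theta|\le C/w$. At time $\theta$ we have $v_\theta=s(t)$ on the trajectory, so $\rho_\theta$ is supported in $\{|v_\theta|\le2w\}$.

The velocity field of the trajectories is
$$\tilde Z=u\,\partial_t-\tau(t)c(b)\frac{\nabla b}{|\nabla b|^2}.$$
Since $|\beta|\le1/2$ and $|X|^2=s(t)^2c(r)^2+s(r)^2$,
$$|\tilde Z|_{\hat g}\le3|X|,\qquad|\tilde Z-Z|_{\hat g}\le C|s(t)||q| .$$
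The quantity $|X|$ is constant along trajectories, and initially at most $C(1+|s(r)|)$, which is integrable. So (6) applies to $\Psi(\theta)=\|\rho_\theta\|_*$. Since $|t|\le|X|$, we also have $\int(1+|t|)|\rho_\theta|\,d\hat m\le C$.

Now combine (6), (5), Lemma 7 and (3). For almost every $\theta$,
$$|\Psi'(\theta)|\le Cw+\frac Cw\int Q_\theta\,d\hat m+\frac Cw\int_{\{|v_\theta|\le2w\}}|s(t)||q|\,d\hat m .$$
Integrating in $\theta$ and using (15) and (14), we obtain
$$|\Psi(\tfrac\pi2)-\Psi(0)|\le C\big(w+\delta^2/w+\|q\|_1\big)\le C\delta .$$

At time $0$ a trajectory is within $w$ of $(0,\Phi(r,y))$. At time $\pi/2$ we have
$$|t_{\pi/2}-r|\le w,\qquad c(t_{\pi/2})|r_{\pi/2}|\le|s(t)|\le2w .$$
Since $|\partial_r\Phi|\le2$, the trajectory is then within $5w$ of $(r,y)$. Functions that are 1-Lipschitz on a subset of $\hat M$ extend to 1-Lipschitz functions on $\hat M$. So $\Psi(0)$ and $\Psi(\pi/2)$ are within $5w$ of the two suprema. ∎

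### Conclusion

By duality, $\mathrm{Lip}_1(M)\circ\Phi$ and $\mathrm{Lip}_1(\mathbb R\times_\kappa Y)$ are $C\delta$-close in $L^1(G',\mu)$. Let $f,F$ be a pair matched in this way, starting from either side.

Subtract a common constant so that $\int f\,dm=0$. By (2), each moment of $f$ is bounded by a constant depending only on $N$ and its order. We have $|F(t,y)-F(0,y)|\le|t|$, and $F(0,\cdot)$ extends to a 1-Lipschitz function on $M$. So by Proposition 6 the same moment bounds hold for $F-a$, for some constant $a$. Since $\|F\|_{L^1(G')}\le C$ and $\mu(G')\ge1/2$, we have $|a|\le C$.

Let $\pi$ be the sum of $(\Phi,\mathrm{id})_*(\min(1,J)\mathbf 1_{G'}\mu)$ and any coupling of the remaining parts $m'$ of $m$ and $\mu'$ of $\mu$. It does not depend on $f$ or $F$. Properties 2 and 3 of Proposition 6, with Hölder's inequality, give
$$\int|f|\,dm'+\int|F|\,d\mu'\le C\delta .$$
Hence $\|f-F\|_{L^1(\pi)}\le C\delta$. This proves Theorem 1. ∎

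## 6. Proof of Theorem 3

### (a) The exponent

On $M=\mathbb R^2$ take, for small $\eta>0$,
$$\psi=\tfrac12(1+\eta^2)x^2+\tfrac34y^2+\tfrac1{10}\sin(\eta x)\cos y+\text{const}.$$
We have $\psi_{xx}-1\ge0.9\eta^2$, $\psi_{yy}-1\ge0.4$ and $|\psi_{xy}|\le0.1\eta$. So $\mathrm{Ric}_\infty\ge1$.

Write $\mathbb E$ for integration against $m$. Symmetry in $y$ and expansion in $\eta$ give $\mathbb Ex=O(\eta)$, $\mathbb Ey=\mathbb Exy=0$, and
$$\mathrm{Var}\,x=1+O(\eta^2),\qquad\mathrm{Var}\,y=\tfrac23+O(\eta^2),$$
$$m_3:=\mathbb E\,x(y^2-\tfrac23)=\tfrac2{45}e^{-1/3}\eta+O(\eta^2).$$
In particular $\lambda_1\le1+O(\eta^2)$.

It suffices to rule out $\mathcal D(M,\mathbb R\times_0Y_\eta)<\eta^{1+a}$ along a sequence $\eta\to0$, for fixed $a\in(0,1)$. We show that the reflection symmetry of the product would force $m_3=o(\eta)$. Put $e_1=\eta^{1+a/2}$ and $e_2=\eta^{1+a/4}$. Lipschitz functions have Gaussian tails. So by Hölder's inequality, polynomial weights turn $L^1$ errors $O(\eta^{1+a})$ into $O(e_1)$, and errors $O(e_1)$ into $O(e_2)$.

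Glue two copies of the coupling through the reflection $t\mapsto-t$. This gives random points $P,P^*$, both of law $m$, with the following property. For every 1-Lipschitz $h$ there is a 1-Lipschitz $h^*$ with $\mathbb E|h(P^*)-h^*(P)|\le2\eta^{1+a}$. The moments of $(x^*,y^*)$ of degree at most $3$ agree with those of $(x,y)$ up to $O(e_1)$.

Write a 1-Lipschitz $h$ as $\text{const}+Ax+By+r$, with $r$ orthogonal to affine functions in $L^2(m)$. Compare $m$ with the Gaussian obtained by dropping the trigonometric term, whose eigenvalues on the complement of the affine functions are at least $2$. This gives
$$\|r\|_2^2\le\tfrac12e^{1/5}\|\nabla r\|_2^2\le\tfrac58\|\nabla r\|_2^2 .$$
Integration by parts gives $\mathbb E\nabla r=O(\eta\|r\|_2)$. Hence
$$1\ge\|\nabla h\|_2^2=A^2+B^2+\|\nabla r\|_2^2+O(\eta\|r\|_2),$$
$$\mathrm{Var}\,h=A^2+\tfrac23B^2+\|r\|_2^2+O(\eta^2).$$

If $\mathrm{Var}\,h=1+O(e_1)$, subtracting gives $B^2+\|\nabla r\|_2^2=O(e_1)$ and $A^2=1+O(e_1)$. This applies to $x^*$. It also applies to the function matched with $t$, which shows that $A$ is negative for $x^*$.

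For $h=y^*$, the bound $\mathrm{Cov}(x^*,y^*)=O(e_1)$ gives $A^2=O(e_1)$. Subtracting $\frac32\mathrm{Var}\,h$ then gives $\|\nabla r\|_2^2=O(e_1)$ and $B^2=1+O(e_1)$. Changing the sign of $y^*$ if necessary, we have
$$-x^*=x+\zeta,\qquad y^*=y+\xi,\qquad \|\zeta\|_2^2+\|\xi\|_2^2+\|\zeta_x\|_1+\|\xi_y\|_1=O(e_1).$$
Here we used that $\zeta_x,\xi_y\le0$.

The functions $(-x^*\pm y^*)/\sqrt2$ are $O(\eta^{1+a})$-close in $L^1$ to 1-Lipschitz functions. Differentiate them in the direction $(1,\pm1)/\sqrt2$, and integrate by parts against $\omega=(1+y)^2$ or $\omega=(1-y)^2$. This gives
$$\mathbb E\,\omega\,[\zeta_x+\xi_y\pm(\zeta_y+\xi_x)]\le O(e_1).$$
It follows that $\mathbb E\,y(\zeta_y+\xi_x)=O(e_2)$. Further integrations by parts give, up to errors $O(e_1)$,
$$\mathbb E\,y\xi_x=\mathbb E\,xy\xi=\tfrac23\mathbb E\,x\xi_y,\qquad\mathbb E\,\zeta(y^2-\tfrac23)=\tfrac23\mathbb E\,y\zeta_y .$$
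Since $\mathbb E\,x\xi_y=O(e_2)$, all of these quantities are $O(e_2)$. Therefore
$$-m_3+O(e_1)=\mathbb E\,(x+\zeta)\big((y+\xi)^2-\tfrac23\big)=m_3+O(e_2).$$
This contradicts the expansion of $m_3$. ∎

### (b) The topology

Fix a small $h>0$ and a smooth $\alpha:\mathbb R\to[0,1]$, supported in $[-h,0]$, with $\int\alpha\ge h/2$. Put $W(r)=\frac12\exp\int_0^r\alpha$. Let $M_n=\mathbb R\times S^n$ with the metric
$$dt^2+nW(t/\sqrt n)^2g_{S^n}.$$
Give it the probability measure $e^{-V(t)}dt\otimes(\text{uniform})$, where $V'(0)=0$ and $V''=1+\alpha(t/\sqrt n)^2$.

With $a=n^{-1/2}\alpha(t/\sqrt n)$, the eigenvalues of $\mathrm{Ric}_\infty$ are
$$V''-na^2=1\qquad\text{and}\qquad\frac{n-1}{nW^2}-a'+V'a\ge4-2h-O(1/n).$$
So $\mathrm{Ric}_\infty\ge1$ for large $n$. The law of $t$ tends to $\gamma$, with all moments, so $\lambda_1\to1$.

Consider the surface $dr^2+W(r)^2d\vartheta^2$ and the points $(0,0)$ and $(0,\pi/2)$. The geodesic $r=0$ joins them and has length $\pi/4$. Another path descends to $r=-h$ over a $\vartheta$-interval of length $1/4$, stays there, and returns in the same way. Its length is at most
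$$2\sqrt{h^2+\tfrac1{64}}+\tfrac{\pi-1}4e^{-h/2}<\tfrac\pi4 .$$
A geodesic entering the flat half-plane $r>0$ never returns. So every minimizing geodesic between the two points starts with $r'<0$. Let $\ell$ be their distance.

Take independent points $P,P'$ of $M_n$, with heights $t,t'$ and angle $\pi/2+\xi/\sqrt n$ between their spherical components. Then $(t,t',\xi)$ tends in law to a standard Gaussian vector. The distance $d(P,P')$ is $\sqrt n$ times the surface distance between $(t/\sqrt n,0)$ and $(t'/\sqrt n,\pi/2+\xi/\sqrt n)$. By the first variation formula, jointly in law,
$$d(P,P')-\sqrt n\,\ell\ \longrightarrow\ \Xi=\min_\sigma\,(A_\sigma t+A'_\sigma t'+B_\sigma\xi).$$
Here $\sigma$ ranges over the compact set of minimizing geodesics, and $A_\sigma=-r'(0)>0$. Thus $\Xi$ is strictly increasing in $t$, and $\mathrm{Cov}(\Xi,t)>0$.

Suppose the box distance between $M_n$ and $\mathbb R\times_0Y_n$ tends to $0$. By McShane's extension formula, the Gaussian coordinate of the product is $o(1)$-close in probability to a 1-Lipschitz function $f_n$ on $M_n$. By (2), $\mathrm{Var}f_n\to1$. The Poincaré inequalities on the line and on the spheres give
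$$\mathrm{Var}f_n\le\|\partial_tf_n\|_2^2+\tfrac14\|\nabla^{\rm sph}f_n\|_2^2\le1-\tfrac34\|\nabla^{\rm sph}f_n\|_2^2 .$$
So along a subsequence $f_n$ is asymptotic to a 1-Lipschitz function of $t$ with Gaussian mean $0$ and variance $1$. Such a function is $\pm t$.

In the product, the distance between two independent points tends to infinity in probability. It therefore equals $d_{Y_n}+o(1)$, and $d_{Y_n}$ is independent of the Gaussian coordinates. Hence $\Xi$ is independent of $t$, a contradiction. ∎
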